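\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\hf}{\tfrac12}
\newcommand{\Mo}{\mathcal M}

\title{A proof of the Adamovi\'c--Lin--Milas\\ constant term identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all values of the parameters, we prove the Morris type constant term
identities conjectured by Adamovi\'c, Lin and Milas in their study of the
cyclic and dihedral orbifolds of the triplet vertex algebra, and we find
the constants in closed form. We also prove their coprimality conjecture
for a related pair of triple residues. It follows that their description of
the twisted Zhu algebra of the singlet vertex algebra, and their
classification of the irreducible modules of its $\mathbb Z_2$-orbifold,
hold for every $p\ge2$.
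\end{abstract}

\section{Introduction}

This paper establishes two families of constant term identities.
{\it Let $p$ be a positive integer and $t$ a variable. If $m\ge1$, then}
\begin{equation}
\Res_{x_0,\dots,x_{m+1}}\frac{(1+x_0)^{2p-1-t}}{x_0^{2p+2}}
\prod_{i=1}^{m+1}\frac{(1+x_i)^t}{x_i^{2mp}(1-x_i/x_0)^{2p}}\;
\Delta(x_1,\dots,x_{m+1})^{2p}=a_m\Pi_m(t).
\label{A}
\end{equation}
{\it If $m\ge3$, then}
\begin{multline}
\Res_{x_0,\dots,x_{m+2}}\frac{(1+x_0)^{h_m-mt}}{x_0^{3-4mp}}
\prod_{i=1}^{m+2}\frac{(1+x_i)^t}{x_i^{4p}}
\prod_{i=1}^{2}(x_0-x_i)^{-2mp}\prod_{i=3}^{m+2}(x_i-x_0)^{-2mp}\\
\times\Delta(x_1,\dots,x_{m+2})^{2p}
=d_m\binom{t+p+\hf}{4p}\Pi_m(t).
\label{D}
\end{multline}
{\it Identity \eqref{D} also holds for $m=2$, provided that the factor
$(x_0-x_2)^{-4p}$ is replaced by $(x_0-x_2)^{-4p}-(x_2-x_0)^{-4p}$.}

Here $\Delta(x_1,\dots,x_N)=\prod_{i<j}(x_i-x_j)$, and every power
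$(u\pm v)^c$ is expanded in nonnegative powers of $v$. We use the
abbreviations
\[
s=t-p+1,\qquad h_m=m(m+1)p-m,\qquad \epsilon_m=(-1)^{pm(m-1)/2},\qquad
(a)_k=\frac{\Gamma(a+k)}{\Gamma(a)}.
\]
The polynomial on the right hand sides is
\begin{equation}
\Pi_m=B_1B_2\cdots B_{m-1}B_{m+1},\qquad
B_i=\prod_{|r|<ip}(s-r)=(2ip-1)!\binom{t+(i-1)p}{2ip-1},
\label{Pi}
\end{equation}
where $r$ runs over integers. The constants are
\begin{equation}
a_m=\epsilon_m\binom{2mp-2}{mp-1}\frac{((m+1)p)!}{p!^{m+1}\,(2(m+1)p-1)!}
\prod_{i=1}^{m-1}\frac{((m+1-i)p)!}{((m+1+i)p-1)!}
\label{am}
\end{equation}
and
\begin{equation}
d_m=\frac{3\epsilon_m}{(m+1)(m+2)}\,
\frac{(\hf)_{2p}(\hf)_{(m-2)p-1}(\hf)_{mp-1}}{(\hf)_{(m+1)p}(\hf)_{(m+3)p}}
\prod_{i=1}^{m+2}\frac{(ip)!}{p!\,((m-2+i)p-1)!}.
\label{dm}
\end{equation}
In particular, $a_m$ and $d_m$ are never zero.

Adamovi\'c, Lin and Milas met these residues while studying the Zhu algebras
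of orbifolds of the triplet vertex algebra $\mathcal W(p)$. Up to
normalization, \eqref{A} is Conjecture 5.3 and Remark 5.4 of \cite{ALM1},
the case $m=2$ of \eqref{D} corresponds to Conjecture 7.6 of \cite{ALM2},
and the case $m\ge3$ is conjectured in \cite{ALM3}. They explained the
linear factors by means of modules for the orbifolds. That argument leaves
an undetermined constant, which might be zero, and their applications need
it to be nonzero. They checked this by computer for small parameters.
For $m=1$ the right hand side of \eqref{A} becomes
\[
\binom{2p}{p}\binom{2p-2}{p-1}\binom{t+p}{4p-1},
\]
an evaluation obtained by Adamovi\'c and Milas \cite{AM} with the
Wilf--Zeilberger method. The irreducible modules of the cyclic orbifolds
have since been classified by Creutzig, McRae and Yang \cite{CMY}, who work
with tensor categories instead of constant terms.

The only multiple residue that we take as known is that of Morris
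\cite{Mo}. If $b=c-1-(j-1)p$ is a nonnegative integer, his identity can be
written as
\begin{equation}
\Mo_j(c;t):=\Res_{x_1,\dots,x_j}\prod_{i=1}^j\frac{(1+x_i)^t}{x_i^{c}}\,
\Delta(x_1,\dots,x_j)^{2p}
=\epsilon_j\prod_{i=0}^{j-1}\binom{t+ip}{b}\frac{b!\,((i+1)p)!}{p!\,(b+ip)!}.
\label{Morris}
\end{equation}

We prove \eqref{A} and \eqref{D} in two steps, without vertex algebras. As
in the approach of Gessel, Lv, Xin and Zhou \cite{GLXZ} to \eqref{Morris},
we regard each residue as a polynomial in $t$. In \S2 we place both
residues in a family with two parameters $m,n$, and give criteria for its
members to vanish. In \S3 we show that these criteria account for all the
zeros. The constants are then read off just beyond a string of zeros, where
a single product \eqref{Morris} survives. In \S4 we prove the coprimality
conjecture by means of a second order recurrence, and in \S5 we draw the
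consequences for the singlet algebra. Some questions that remain open are
listed in \S6. Two computations by integration by parts are given in
Appendices A and B.

\section{Zeros}

Fix integers $m,n\ge1$ and $\kappa\ge2$, and put $N=m+n$. In the variables
$z=1+x_0$ and $y_i=1+x_i$, consider
\begin{equation}
\Omega=\prod_{i=1}^N\frac{y_i^t}{(y_i-1)^{2np}(y_i-z)^{2mp}}\;
\Delta(y_1,\dots,y_N)^{2p}.
\label{Om}
\end{equation}
For the moment $z\ne1$ is close to $1$, and powers take their principal
values. Let $J_j(z)$ be the residue of $\Omega$ taken at $y_i=z$ in $j$ of
the variables and at $y_i=1$ in the others. Since $\Omega$ is symmetric and
has no poles at $y_i=y_l$, neither the choice nor the order of the
variables matters.

Let $I_k(z)$ be the formal residue of $\Omega$ in $x_1,\dots,x_N$, where
$(y_i-z)^{-2mp}$ is expanded as $(x_0-x_i)^{-2mp}$ for $i\le k$ and as
$(x_i-x_0)^{-2mp}$ for $i>k$. Thus the first $k$ variables are integrated
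around $1$ alone, and the others around both $1$ and $z$. Hence
\begin{equation}
I_k=\sum_j\binom{N-k}{j}J_j .
\label{IJ}
\end{equation}
We define
\begin{align}
G_\mu(z;s)=G^{m,n}_\mu(z;s)&=\binom{N}{m+\mu}(z-1)^{2mnp}z^{h_m-mt}J_{m+\mu}(z),
\label{G}\\
\rho_\mu=\rho^{m,n}_\mu&=\Res_{z=1}\frac{G_\mu(z;s)}{(z-1)^\kappa},\\
R_k&=\Res_{z=1}\,(z-1)^{2mnp-\kappa}z^{h_m-mt}I_k(z).
\end{align}
Then \eqref{IJ} gives
\begin{equation}
\binom Nk R_k=\sum_\mu\binom{n-\mu}{k}\rho_\mu .
\label{Rrho}
\end{equation}

Few terms of this sum are nonzero. Indeed, $\Delta(u_1,\dots,u_j)^{2p}$ is
homogeneous of degree $pj(j-1)$. So if $j\ge1$ and $g$ is holomorphic at
the origin, then
\begin{equation}
\Res_{u_1,\dots,u_j}\frac{g(u)\Delta(u)^{2p}}{(u_1\cdots u_j)^c}=
\begin{cases}0,& c\le(j-1)p,\\[2pt]
\epsilon_j\,g(0)\,(jp)!/p!^{\,j},& c=(j-1)p+1,\end{cases}
\label{deg}
\end{equation}
where the second line uses \eqref{Morris} with $b=0$. Therefore $J_j=0$
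unless $j\le2m$ and $N-j\le2n$. Only the terms with $|\mu|\le\min(m,n)$
occur in \eqref{Rrho}.

We need three properties of the $R_k$. First, the factors of the integrand
that do not involve $t$ are homogeneous in $x_0,\dots,x_N$, of total degree
$2mnp-\kappa-pN(N+1)$. Hence only the terms of total degree
$h_m+h_n+\kappa-1$ in $(1+x_0)^{h_m-mt}\prod(1+x_i)^t$ contribute. It
follows that $R_k$ is a polynomial in $t$, and
\begin{equation}
\deg R_k\le h_m+h_n+\kappa-1 .
\label{bound}
\end{equation}
Second, we show in Appendix A that
\begin{equation}
B_1B_2\cdots B_{N-k}\quad\text{divides}\quad R_k .
\label{div}
\end{equation}
The divisor has degree $h_{N-k}$. Third, the substitution $x_i=x_0v_i$ for
$i\le k$ shows that
\begin{equation}
I_k=O\bigl(x_0^{\,k-2kNp+k(k-1)p}\bigr)\qquad(x_0\to0).
\label{order}
\end{equation}
In particular,
\begin{equation}
R_0=0\ \text{ if }\ 2mnp\ge\kappa,\qquad
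R_1=0\ \text{ if }\ 2(mn-N)p+1\ge\kappa .
\label{R01}
\end{equation}

We turn to the functions $G_\mu$. They have the two symmetries
\begin{align}
G_\mu(z;s)&=(-1)^NG_\mu(1/z;-s),\label{sym1}\\
G^{m,n}_\mu(z;s)&=G^{n,m}_{-\mu}(1/z;s).\label{sym2}
\end{align}
For the first, the substitution $y_i\mapsto1/y_i$ gives
\[
J_j(z;t)=(-1)^Nz^{-2mNp}J_j(1/z;2p-2-t),
\]
and $t\mapsto2p-2-t$ is the map $s\mapsto-s$. For the second, the
substitution $y_i\mapsto zy_i$ gives
\[
J^{m,n}_j(z)=z^{Nt-h_N}J^{n,m}_{N-j}(1/z),\qquad h_N=h_m+h_n+2mnp .
\]
Inserting these relations in \eqref{G} yields \eqref{sym1} and \eqref{sym2}.

Now put $y_i=zv_i$ only in those $j=m+\mu$ variables whose residue is taken
at $z$. This extracts from $J_j$ the power $z^{j(t+1-2mp)+j(j-1)p}$. What
remains is a finite combination of derivatives, at $v_i=y_l=1$, of a
function that depends on $z$ only through the factors $(zv_i-1)^{-2np}$,
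$(y_l-z)^{-2mp}$ and $(zv_i-y_l)^{2p}$. Since
\begin{equation}
h_m-mt+j(t+1-2mp)+j(j-1)p=\mu s+\mu^2p ,
\label{expo}
\end{equation}
we obtain
\begin{equation}
G_\mu(z;s)=z^{\mu s+\mu^2p}K_\mu(z),\qquad K_\mu\in\mathbb C[z,(z-1)^{-1}].
\label{K}
\end{equation}

If $\mu s$ is an integer, $G_\mu$ is therefore a rational function with no
poles outside $\{0,1,\infty\}$. By \eqref{sym1} it is $O(z^{\mu s-\mu^2p})$
at infinity. When $G_\mu$ has no pole at $0$ or $\infty$, the residue
theorem gives $\rho_\mu=0$, because $\kappa\ge2$. This proves our first
criterion.

\medskip\noindent
(Z1) {\it If $\mu s$ is an integer and $|\mu s|\le\mu^2p$, then
$\rho_\mu=0$. In particular, $\rho_0=0$ for all $s$.}
\medskip

For integer $s$ we can say more. Then $\Omega$ is rational, and we may take
$z$ close to $0$. A small circle around $z$ is homologous to
$\gamma-\gamma_0$, where $\gamma$ is the circle $|y|=1/2$ and $\gamma_0$ is
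the circle $|y|=|z|/2$. Expand $J_{m+\mu}$ accordingly, and consider a term
in which $i$ variables run over $\gamma_0$. Putting $y=zv$ in these
variables and using \eqref{expo} with $i$ in place of $j$, we see that this
term contributes
\begin{equation}
O\bigl(z^{\nu s+\nu^2p}\bigr),\qquad \nu=i-m,
\label{nu}
\end{equation}
to $G_\mu$ as $z\to0$. By \eqref{deg} with $c=-t$, the term vanishes unless
$i=0$ or $ip\le-s$.

Suppose that $-(m+1)p<s\le0$. Then only terms with $\nu\le0$ are present,
their exponents in \eqref{nu} are nonnegative, and $G_\mu$ has no pole at
$0$. If $s\ge0$ and $\mu\ge0$, the same conclusion follows from \eqref{K}.
Together with \eqref{sym1}, this gives the second criterion.

\medskip\noindent
(Z2) {\it If $\mu\ge0$ and $s$ is an integer with $|s|<(m+1)p$, then
$G_\mu$ has no pole at $0$ or $\infty$, and $\rho_\mu=0$.}

\section{The boundary values}

We begin with \eqref{A}, and take $\kappa=2$. The left hand side of
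\eqref{A} is $\rho^{1,m}_{-1}$. The form $dz/(z-1)^2$ changes sign under
$z\mapsto1/z$, so by \eqref{sym2} this equals $-\rho^{m,1}_1$. We therefore
work with $n=1$.

We have $\rho_0=0$ by (Z1) and $R_0=0$ by \eqref{R01}. So \eqref{Rrho} gives
$\rho_{-1}=-\rho_1$, and then
\[
-\rho_1=\hf(m+1)R_1 .
\]
By \eqref{div} this polynomial is divisible by $B_1\cdots B_m$. By (Z2) it
vanishes at the $2p$ integers $s$ with $mp\le|s|<(m+1)p$. These are the
zeros of $B_{m+1}/B_m$, and none of them is a zero of $B_1\cdots B_m$. Hence
$\Pi_m$ divides $\rho_1$. The degree of $\Pi_m$ is $h_m+2p$, which is the
bound in \eqref{bound}. Thus $-\rho_1$ is a constant multiple of $\Pi_m$.

To find the constant, take $s=-(m+1)p$, that is, $t=-mp-1$. By \eqref{K} and
\eqref{sym1}, $G_1$ still has no pole at infinity. Of the terms \eqref{nu},
only the one with all $m+1$ variables on $\gamma_0$ can have a pole at $0$.
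The second line of \eqref{deg} evaluates it exactly. Up to a function
regular at $0$, we get
\[
G_1=(-1)^{m+1}\epsilon_{m+1}\frac{((m+1)p)!}{p!^{m+1}}\,z^{-mp}(z-1)^{2mp}.
\]
Since $\epsilon_{m+1}=(-1)^{mp}\epsilon_m$, it follows that
\begin{equation}
-\rho_1=\Res_{z=0}\frac{G_1}{(z-1)^2}
=(-1)^m\epsilon_m\frac{((m+1)p)!}{p!^{m+1}}\binom{2mp-2}{mp-1}.
\label{bA}
\end{equation}
At the same point,
\[
B_i=-\frac{((m+1+i)p-1)!}{((m+1-i)p)!}\qquad(1\le i\le m+1).
\]
Dividing \eqref{bA} by $\Pi_m$ gives \eqref{am}, and \eqref{A} is proved.

\medskip
For \eqref{D} we take $n=2$, $\kappa=3$ and $m\ge2$, so that $|\mu|\le2$.
Let $X$ denote the left hand side of \eqref{D}. Thus $X=R_2$ if $m\ge3$, and
$X=R_2-R_1$ if $m=2$. By \eqref{R01} and \eqref{Rrho},
\begin{equation}
\sum_\mu\rho_\mu=0\quad(m\ge2),\qquad\qquad
\sum_\mu\mu\rho_\mu=0\quad(m\ge3).
\label{rel}
\end{equation}
According to \eqref{Rrho}, $N(N-1)X$ equals $\sum(\mu-1)(\mu-2)\rho_\mu$ if
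$m\ge3$, and $\sum(\mu^2-4)\rho_\mu$ if $m=2$. In both cases \eqref{rel}
turns this into $\sum(\mu^2-1)\rho_\mu$. As $\rho_0=0$, we arrive at
\begin{equation}
X=\frac{3(\rho_2+\rho_{-2})}{(m+1)(m+2)} .
\label{X}
\end{equation}

The zeros of $X$ come from three sources. By \eqref{div}, $X$ is divisible
by $B_1\cdots B_m$. By \eqref{X} and (Z1), it vanishes at
\[
s=\pm\hf,\ \pm\tfrac32,\ \dots,\ \pm(2p-\hf),
\]
which are the zeros of $\binom{t+p+1/2}{4p}$. Finally, let $s$ be an integer
with $|s|<(m+1)p$. Then $\rho_0=\rho_1=\rho_2=0$ by (Z2). If $m\ge3$, the
two relations \eqref{rel} force $\rho_{-1}=\rho_{-2}=0$. If $m=2$, then
$G_{-2}(z)=G_2(1/z)$ by \eqref{sym2}, so $G_{-2}$ has no pole at $0$ or
$\infty$, and again $\rho_{-2}=0$. In either case $X=0$.

Hence $\binom{t+p+1/2}{4p}\Pi_m$ divides $X$. Its degree is $h_m+6p$, which
is the bound in \eqref{bound}. So the quotient is a constant.

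This time we take $s=-2p-\frac12$, that is, $t=t_0=-p-\frac32$. Then
$G_{-2}$ is regular at $0$ and is $O(z)$ at infinity. Since $\kappa=3$, we
still have $\rho_{-2}=0$. The function $G_2=z^{-1}K_2(z)$ vanishes at
infinity and has at most a simple pole at $0$. Therefore
\[
\rho_2=-\Res_{z=0}\frac{K_2(z)}{z(z-1)^3}=K_2(0).
\]
In $G_2$ all $m+2$ residues are taken at $z$. Putting $y_i=z(1+u_i)$ in
\eqref{Om} and letting $z\to0$, we find that $K_2(0)=\Mo_{m+2}(2mp;t_0)$.
Since $\binom{-1}{4p}=1$, the constant is
\begin{equation}
\frac{3}{(m+1)(m+2)}\,\frac{\Mo_{m+2}(2mp;t_0)}{\Pi_m(t_0)} .
\label{bD}
\end{equation}
It is nonzero by \eqref{Morris}, because $t_0$ is not an integer.

It remains to simplify \eqref{bD}. In \eqref{Morris} we now have
$b=(m-1)p-1$, and
\[
b!\binom{t+ip}{b}=\frac{\Gamma(s+(i+1)p)}{\Gamma(s+1+(i+2-m)p)},\qquad
B_i=\frac{\Gamma(s+ip)}{\Gamma(s+1-ip)} .
\]
Consequently $\Pi_m^{-1}\prod_{i=0}^{m+1}b!\binom{t+ip}{b}$ equals
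\[
\frac{\Gamma(s+mp)\,\Gamma(s+(m+2)p)\,\Gamma(s+1-(m-1)p)\,\Gamma(s+1-(m+1)p)}
{\Gamma(s+1)\,\Gamma(s+1+p)\,\Gamma(s+1+2p)\,\Gamma(s+1+3p)} .
\]
At $s=-2p-\frac12$, the reflection formula reduces this to
\[
(-1)^p\,\frac{(\hf)_{2p}(\hf)_{(m-2)p-1}(\hf)_{mp-1}}
{(\hf)_{(m+1)p}(\hf)_{(m+3)p}} .
\]
As $(-1)^p\epsilon_{m+2}=\epsilon_m$, the constant \eqref{bD} is $d_m$. This
completes the proof of \eqref{D}.

\section{The coprimality conjecture}

In this section $p\ge2$ and $m=n=1$. For $\kappa=1,3$, let
\begin{multline}
U_\kappa(t)=\Res_{x_0,x_1,x_2}
\frac{(1+x_0)^{2p-t-3/2}(1+x_1)^t(1+x_2)^t}{x_0^{\kappa-2p}(x_1x_2)^{2p}}
(x_1-x_2)^{2p}\\
\times(x_0-x_1)^{-2p}\bigl\{(x_0-x_2)^{-2p}-(x_2-x_0)^{-2p}\bigr\}.
\label{U}
\end{multline}
These are the polynomials $f$ and $g$ of \cite[\S5]{ALM2}, written in terms
of $t$. It was checked there for $p\le20$, and expected in general, that
their greatest common divisor is
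\[
H=\prod_{j=1}^p\bigl(s^2-(j-\hf)^2\bigr).
\]

We first confirm that $H$ divides both. Since $I_2-I_1=-J_1$,
\begin{equation}
U_\kappa=-\frac12\Res_{z=1}\frac{z^{-1/2}G_0}{(z-1)^\kappa}
=\frac12\Res_{z=1}\frac{z^{-1/2}(G_1+G_{-1})}{(z-1)^\kappa}.
\label{UG}
\end{equation}
The second equality holds because $G_{-1}+G_0+G_1=(z-1)^{2p}z^{h_1-t}I_0$
vanishes to order at least $2p>\kappa$ at $z=1$. If $s$ is a zero of $H$,
then by \eqref{K} and \eqref{sym1} the functions $z^{-1/2}G_{\pm1}$ are
rational, regular at $0$, and $O(1/z)$ at infinity. So $U_\kappa=0$.

To exclude further common factors, we compute $G_0$. Write $C=\cosh\theta$
and $S=\sinh\theta$, and substitute $z=e^{2\theta}$,
$y_i=e^\theta(C+\xi_iS)$. This gives $G_0=2^{2p+1}S^{2-4p}M$, where
\begin{equation}
M=\Res_{\xi_1=1}\ \Res_{\xi_2=-1}\
(\xi_1-\xi_2)^{2p}\prod_{i=1}^2\frac{(C+\xi_iS)^t}{(1-\xi_i^2)^{2p}} .
\label{M}
\end{equation}
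The substitution $(\xi_1,\xi_2)\mapsto(-\xi_2,-\xi_1)$ shows that $M$ is even
in $\theta$. With $w=S^2$, we may thus define polynomials $c_k$ and $T_k$ in
$t$ by
\[
M=\sum_{k\ge0}c_kw^k,\qquad (1+w)^{-1/2}M=\sum_{k\ge0}T_kw^k .
\]
We have
\[
\frac{z^{-1/2}dz}{z-1}=\frac{d\theta}{S},\qquad
\frac{z^{-1/2}dz}{(z-1)^3}=\frac{e^{-2\theta}d\theta}{4S^3},\qquad
d\theta=(1+w)^{-1/2}dS,
\]
and only the even part $1+2w$ of $e^{-2\theta}$ contributes to the residue.
So \eqref{UG} becomes
\begin{equation}
U_1=-4^pT_{2p-1},\qquad U_3=-4^{p-1}(T_{2p}+2T_{2p-1}).
\label{UT}
\end{equation}

The coefficient $c_0=T_0$ is a nonzero constant. Indeed, the coefficient of
$x_0^{2-6p}$ in $J_1=I_1-I_2$ is $2^{6p-2}c_0$. By \eqref{order} it comes
from $I_2$ alone. The substitution $x_i=-x_0v_i$ identifies it as
$-\Mo_2(2p;-2p)$, which is nonzero by \eqref{Morris}. In Appendix B we show
that
\begin{equation}
\alpha(k+1)c_{k+1}+\beta(k)c_k=0\qquad(k\ge0),
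\label{crec}
\end{equation}
where
\[
\alpha(k)=k(k+\hf-p)(k+1-3p),\qquad
\beta(k)=(k+1-2p)(k-t)(k+t+2-2p).
\]

We now convert \eqref{crec} into a recurrence for the $T_k$. With
$\vartheta=w\,d/dw$, it says that $M$ is annihilated by
\[
\mathcal L=\alpha(\vartheta)+w\beta(\vartheta)
=(1+w)\vartheta^3+\bigl(\tfrac32-4p+(3-4p)w\bigr)\vartheta^2+\cdots .
\]
Note that $\vartheta^j\{w^k(1+w)^{1/2}\}$ is $w^k(1+w)^{1/2-j}$ times a
polynomial of degree at most $j$. At $w=-1$ this polynomial equals $-1/4$
for $j=2$ and $-3/8$ for $j=3$. Hence the rational function
\[
w^{-k}(1+w)^{1/2}\,\mathcal L\{w^k(1+w)^{1/2}\}
\]
has at most a simple pole at $w=-1$, with residue
$-\frac38+(-\frac32)(-\frac14)=0$. It is therefore a polynomial. Its
behaviour at $0$ and $\infty$ shows that it has the form
$\alpha(k)+E_kw+\beta(k+\hf)w^2$, with $E_k\in\mathbb C[t]$. Since
$M=\sum T_kw^k(1+w)^{1/2}$, we obtain
\begin{equation}
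\alpha(k)T_k+E_{k-1}T_{k-1}+\beta(k-\tfrac32)T_{k-2}=0\qquad(k\ge2).
\label{Trec}
\end{equation}

Let $\delta$ be the greatest common divisor of $T_{2p-1}$ and $T_{2p}$. By
\eqref{UT} it is also that of $U_1$ and $U_3$. Running \eqref{Trec}
downwards from $k=2p$, we see that $\delta$ divides
\[
T_0\prod_{k=2}^{2p}\beta(k-\tfrac32)
=T_0\prod_{k=2}^{2p}(k-\hf-2p)\bigl((k-\hf-p)^2-s^2\bigr).
\]
So every zero of $\delta$ is a zero of $H$.

Since $\alpha(k)\ne0$ for $1\le k\le3p-2$, we can also run \eqref{Trec}
upwards, and $\delta$ divides $T_{3p-2}$. In the same range \eqref{crec}
gives
\[
c_k=(-1)^kc_0\frac{(1-2p)_k(-t)_k(t+2-2p)_k}{k!\,(\frac32-p)_k(2-3p)_k},
\]
while
\[
\binom{-1/2}{3p-2-k}=(-1)^k\binom{-1/2}{3p-2}\frac{(2-3p)_k}{(\frac52-3p)_k}.
\]
The factors $(2-3p)_k$ cancel in the product. By the Pfaff--Saalsch\"utz
summation \cite[Theorem 2.2.6]{AAR},
\begin{align*}
T_{3p-2}&=c_0\binom{-1/2}{3p-2}\sum_{k=0}^{2p-1}
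\frac{(1-2p)_k(-t)_k(t+2-2p)_k}{k!\,(\frac32-p)_k(\frac52-3p)_k}\\
&=c_0\binom{-1/2}{3p-2}
\frac{(\hf+s)_{2p-1}(\hf-s)_{2p-1}}{(\frac32-p)_{2p-1}(p-\hf)_{2p-1}} .
\end{align*}
This polynomial has only simple zeros, and hence so does $\delta$. Thus
$\delta$ divides $H$, and we have proved the following.

\begin{thm}
For every $p\ge2$, the greatest common divisor of the polynomials $U_1$ and
$U_3$ in \eqref{U} is $\prod_{j=1}^p\bigl(s^2-(j-\hf)^2\bigr)$.
\end{thm}

{\bf Remark 1}: For $p=2$ the formulas above show that $U_1/H$ and $U_3/H$
are multiples of $s^2-4$ and $4s^2-13$. In the variable $x=(s^2-1)/8$ these
are $8x-3$ and $32x-9$, in agreement with the table in \cite[\S5]{ALM2}.

\section{The singlet algebra and its orbifold}

We follow the notation of \cite{ALM2}. Let $p\ge2$. Let $\overline{M(1)}$ be
the singlet vertex algebra of central charge $1-6(p-1)^2/p$, let $\Psi$ be
its automorphism of order two, and let $\overline{M(1)}^+$ be the fixed
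point subalgebra. Put $h_{r,1}=((r-p)^2-(p-1)^2)/4p$. The main theorems of
\cite{ALM2} depend on two hypotheses.

The first is that $U_1/H$ and $U_3/H$ are coprime. Under it, the twisted Zhu
algebra of $\overline{M(1)}$ is determined in \cite[\S5]{ALM2}. This
hypothesis is our Theorem 1.

The second is Conjecture 7.6, whose role is to ensure that the constant
$A_p$ of \cite[Corollary 7.3]{ALM2} is nonzero. Write $F=e^{-2\alpha}$,
where $\alpha$ now denotes the lattice generator, let $Q$ be the screening
operator, and put
\[
a\,\tilde\circ\,b=\Res_x\,(1+x)^{\deg a}x^{-3}\,Y(a,x)b .
\]
By \cite[Lemma 7.5]{ALM2}, the class of $Q^2(QF\,\tilde\circ\,QF)$ in the
Zhu algebra of $\overline{M(1)}$ is zero if $A_p=0$. Since $Q$ is a
derivation,
\[
Q^2(QF\,\tilde\circ\,QF)=Q^3(F\,\tilde\circ\,QF)-Q^2(F\,\tilde\circ\,Q^2F).
\]
On the lowest weight vector of the Fock module with parameter $t$, the zero
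mode of $Q^{4-k}(F\,\tilde\circ\,Q^kF)$ acts by our $R_k$, with $m=n=2$ and
$\kappa=3$. This is the standard free field formula, displayed for $k=2$ in
\cite[\S2]{ALM3}. So the vector above acts by $R_1-R_2$, which is a nonzero
polynomial by \eqref{D}. Hence $A_p\ne0$.

Both hypotheses therefore hold, and Theorems 1.1--1.3 of \cite{ALM2} are
true for all $p$. In particular we have the following.

\begin{thm}
Let $p\ge2$.
\begin{enumerate}
\item The twisted Zhu algebra $A_\Psi(\overline{M(1)})$ is semisimple, and
is isomorphic to
$\mathbb C[x]/\bigl\langle\prod_{i=1}^p(x-h_{p+1/2-i,1})\bigr\rangle$.
\item Every irreducible $\mathbb N$-graded $\overline{M(1)}^+$-module occurs
in an irreducible untwisted or $\Psi$-twisted $\overline{M(1)}$-module.
\item The orbifold $\mathcal W(p)^{D_2}$ has $11p$ irreducible modules, and
its Zhu algebra has dimension $12p-1$.
\end{enumerate}
\end{thm}

\section{Prospects}

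For general $m$, the treatment of $\mathcal W(p)^{D_m}$ in \cite{ALM3} uses,
besides \eqref{D}, a further coprimality conjecture. It concerns two
residues in $2m+1$ variables, which belong to the case $n=m$ of \S2. We have
not proved that conjecture. The argument of \S4 works because \eqref{Trec}
has order two, so that two consecutive terms control the others. For larger
$m$ we expect recurrences of higher order.

The Morris identity has a well known $q$-analogue, and one may ask for
$q$-analogues of \eqref{A} and \eqref{D}. The criteria (Z1) and (Z2) use
only the behaviour at $0$ and $\infty$, and may well carry over. It is less
clear what should replace the degree bound \eqref{bound}.

\section*{Appendix A}

We prove \eqref{div}. Put $j=N-k$, and rename the last $j$ variables of
$I_k$ as $x_1,\dots,x_j$. The part of the integrand that involves them is
\[
W=\prod_{i=1}^j(1+x_i)^tx_i^{-2jp}\;\Delta(x_1,\dots,x_j)^{2p}
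\]
times $\prod_i(1-x_0/x_i)^{-2mp}\prod_{i,x'}(1-x'/x_i)^{2p}$, where $x'$ runs
over the other $k$ variables. The latter product is a power series in $x_0$
and the $x'$. Its coefficients are symmetric polynomials in $u_i=1/x_i$. So
$R_k$ is a finite $\mathbb C[t]$-linear combination of residues
\[
\Lambda(f)=\Res_{x_1,\dots,x_j}f(u_1,\dots,u_j)\,W
\]
with $f$ a symmetric polynomial.

By \eqref{Morris}, $\Lambda(1)$ is a nonzero constant times
\[
\prod_{i=0}^{j-1}\frac{\Gamma(s+(i+1)p)}{\Gamma(s+1-(j-i)p)}=B_1\cdots B_j .
\]
It is therefore enough to show that $\Lambda(1)$ divides every $\Lambda(f)$.
This follows from Kadell's Selberg--Jack integral \cite{Ka}, but there is
also a short direct proof. Let $\theta_i=u_i\,\partial/\partial u_i$ and
\[
D_i=\theta_i^2+(2p-1)\theta_i+2p\sum_{l\ne i}\frac{u_i}{u_i-u_l}\theta_i .
\]
Differentiation gives
\[
\frac{\partial}{\partial x_i}\bigl\{x_i(1+x_i)(\theta_if)W\bigr\}
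=\bigl\{(t+1)x_i\theta_if-(1+x_i)D_if\bigr\}W .
\]
A derivative has residue zero. Summing over $i$, we get
\[
\Lambda\Bigl(\sum_iD_if\Bigr)
=\Lambda\Bigl(\sum_iu_i^{-1}\bigl((t+1)\theta_i-D_i\bigr)f\Bigr).
\]
The operator on the right maps symmetric polynomials to symmetric
polynomials, and lowers the degree by one. The operator $\sum D_i$ on the
left preserves the degree and does not involve $t$. Up to a multiple of the
degree operator it is the Laplace--Beltrami operator of \cite{St}. It is
triangular on the monomial symmetric polynomials $m_\lambda$, with diagonal
entries
\[
\sum_i\lambda_i\bigl(\lambda_i+2p-1+2p(j-i)\bigr).
\]
These are positive for $\lambda\ne0$, so $\sum D_i$ is invertible in each
positive degree. Induction on the degree of $f$ now gives
$\Lambda(f)\in\Lambda(1)\,\mathbb C[t]$.

\section*{Appendix B}

We prove \eqref{crec}. It is a form of the third order equation of Dotsenko
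and Fateev \cite{DF}, and we derive it by Aomoto's method \cite{Ao}. Let
$\langle g\rangle$ denote the residue \eqref{M} with an extra factor $g$ in
the integrand. Put
\[
\tau=\frac CS,\qquad\omega_i=\frac{S+\xi_iC}{C+\xi_iS},\qquad
M_1=\langle\omega_1+\omega_2\rangle,\qquad M_2=\langle\omega_1\omega_2\rangle .
\]
We have $\partial_\theta\log(C+\xi_iS)=\omega_i$ and
\[
\partial_\theta\omega_i=(1-\xi_i^2)\,\partial_{\xi_i}\omega_i=1-\omega_i^2 .
\]
With a prime for $d/d\theta$ and $\eta_i=1+(t-1)\omega_i^2$, it follows that
\begin{equation}
M'=tM_1,\qquad M_1'=\langle\eta_1+\eta_2\rangle+2tM_2,\qquad
M_2'=\langle\omega_2\eta_1+\omega_1\eta_2\rangle .
\tag{B.1}
\end{equation}

Multiply the integrand of \eqref{M} by $(1-\xi_1^2)(\omega_1-\tau)\chi$,
where $\chi$ does not depend on $\xi_1$. The $\xi_1$-derivative of the
product has residue zero. We simplify it with the relations
\[
\frac{S(1-\xi_1^2)}{C+\xi_1S}=\omega_1-\xi_1
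=-S^2(1-\xi_1^2)(\omega_1-\tau),\qquad
\xi_1(\omega_1-\tau)=1-\tau\omega_1,
\]
and obtain
\begin{equation}
\langle\chi\eta_1\rangle=\Bigl\langle\chi\Bigl(t+2-4p+(4p-2)\tau\omega_1
+2p\,\frac{\omega_1-\xi_1}{S^2(\xi_1-\xi_2)}\Bigr)\Bigr\rangle .
\tag{B.2}
\end{equation}
The same holds with the indices $1$ and $2$ interchanged. Take $\chi=1$ and
then $\chi=\omega_2$, and each time add the interchanged equation. The
fractions combine according to
\begin{align*}
\frac{(\omega_1-\xi_1)-(\omega_2-\xi_2)}{S^2(\xi_1-\xi_2)}
&=1+\omega_1\omega_2-\tau(\omega_1+\omega_2),\\
\frac{\xi_2\omega_1-\xi_1\omega_2}{S^2(\xi_1-\xi_2)}
&=\omega_1+\omega_2-\tau(1+\omega_1\omega_2).
\end{align*}
In this way (B.1) becomes the closed system
\begin{align*}
M'&=tM_1,\\
M_1'&=(2t+4-6p)M+(2p-2)\tau M_1+2(t+p)M_2,\\
M_2'&=-2p\tau M+(t+2-2p)M_1+(6p-4)\tau M_2 .
\end{align*}

The function $M_1$ is odd in $\theta$ and $M_2$ is even. So we may write
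$M_1=C\sum b_kS^{2k-1}$, with $b_0=0$, and $M_2=\sum e_kS^{2k}$. Comparing
coefficients in the system gives
\begin{align*}
2kc_k&=tb_k,\\
(2k+3-2p)b_{k+1}&=(2t+4-6p)c_k+(2p-2-2k)b_k+2(t+p)e_k,\\
2(k+2-3p)e_k&=(t+2-2p)b_k-2pc_k .
\end{align*}
Multiply the second equation by $t(k+2-3p)$, and use the other two to
eliminate $b_k$, $b_{k+1}$ and $e_k$. The left hand side becomes
$4\alpha(k+1)c_{k+1}$. The right hand side becomes $c_k$ times
\[
(k+2-3p)\bigl\{2t(t+2-3p)+4k(p-1-k)\bigr\}
+2(t+p)\bigl\{k(t+2-2p)-pt\bigr\},
\]
which equals $-4\beta(k)$. This is \eqref{crec}.

\end{document}
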